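\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pe}{\partial_e}
\newcommand{\pf}{\partial_f}
\newcommand{\pk}{\partial_k}
\newcommand{\pH}{\partial_H}
\newcommand{\intone}{\int_{[1]}}
\newcommand{\dvol}{\mathit{dvol}}
\newcommand{\phires}{\phi_{\mathrm{res}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the residue formula for the fundamental\\ Hochschild $3$-cocycle of $SU_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
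\maketitle

\begin{abstract}
Kr\"ahmer, Rennie and Senior obtained the fundamental twisted Hochschild class of $SU_q(2)$ as a residue built from a Dirac operator with unbounded commutators. We give an elementary proof of their theorem. The analysis reduces to two facts: the modular operator of the Haar state dominates $c^*c$, and one sum can be replaced by an integral. We also correct two numerical constants in the statement, each by a factor of $2$.
\end{abstract}

\section{Introduction}

This note concerns the recovery of the homological dimension $3$ of $SU_q(2)$ from spectral data. Its purpose is to prove the main theorem of Kr\"ahmer, Rennie and Senior \cite[Theorem 6.5]{KRS} by a short and direct argument.

Connes \cite{C} found that the local index formula for the spectral triple of Chakraborty and Pal \cite{ChP} does not detect a three-dimensional Hochschild class. Hadfield and Kr\"ahmer \cite{HK1,HK2} showed that such a class exists once the coefficients are twisted by the modular automorphism, and represented it by an explicit cycle $\dvol$. Kr\"ahmer and Wagner \cite{KW} gave a residue formula for the corresponding class of the Podle\'s sphere. For $SU_q(2)$ itself, \cite{KRS} constructs an operator $\D$ and a residue functional $\tau$ such that
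\[
\phires(a_0,a_1,a_2,a_3)=\tau\bigl(a_0[\D,a_1][\D,a_2][\D,a_3]\bigr)
\]
is a twisted Hochschild cocycle pairing nontrivially with $\dvol$. A related operator with bounded twisted commutators was studied by Kaad and Senior \cite{KaS}, whose local cocycles are coboundaries, and by Matassa \cite{M}, whose residue is the Haar state.

The only earlier proof known to us is that of \cite{KRS}, and most of it is spent on evaluating $\tau$. The action of $c^*c$ is computed from Clebsch--Gordan coefficients, and two double series are estimated to show that it does not contribute. A third series is then continued meromorphically by means of the Mellin transform, Poisson summation, estimates for Bessel functions and a binomial expansion.

None of these tools is needed. We use instead the inequality
\[
\langle \xi,c^*c\,\xi\rangle\le\langle\xi,\Delta_F\,\xi\rangle
\]
for Peter--Weyl vectors $\xi$, where $\Delta_F$ is the modular operator. It follows in one line from the modular property of the Haar state. Since $\tau$ is defined with the weight $\Delta_F^{-1}$, the inequality says that elements of the ideal generated by $b$ and $c$ cancel this weight. Their contribution is then bounded by an ordinary trace, which converges for $\re z>2$ and cannot affect the residue at $z=3$. A single comparison of a sum with an integral controls this error and evaluates the main term at the same time.

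The objects $\D$ and $\tau$, the expansion of the commutators and the Leibniz argument for the cocycle identity are those of \cite{KRS}. That a top residue sees only the classical points is familiar from \cite{C,KW}, and the twisted centrality of $b$ and $c$, on which our inequality rests, is recorded in \cite{HK2}. The simplification lies in Lemmas \ref{lem:diag} and \ref{lem:series}. Our proof of the theorem quotes only textbook facts about $SU_q(2)$.

\medskip\noindent\textbf{A correction.}
The theorem is stated in \cite{KRS} with a constant $R=4(q^{-1}-q)/\ln(q^{-1})$ and with the pairing $\langle\phires,\dvol\rangle=3R(q^{-1}+q)$. These two values are incorrect. With the same definitions one has
\begin{equation}\label{eq:R}
R=\frac{2(q^{-1}-q)}{\ln(q^{-1})},\qquad \langle\phires,\dvol\rangle=\frac32\,R\,(q^{-1}+q),
\end{equation}
and from now on $R$ denotes this number. All the other assertions hold as stated and are proved in Theorem \ref{thm:main}. Remark \ref{rem:constants} accounts for the two factors. Our references to \cite{KRS} are to the arXiv version.

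\medskip
Section \ref{sec:back} fixes notation and proves the modular inequality. Section \ref{sec:hom} treats the cycle $\dvol$, and Section \ref{sec:mero} contains the one meromorphic continuation we need. The operator $\D$ is described in Section \ref{sec:dirac}. In Section \ref{sec:res} we evaluate $\tau$ and deduce the theorem.

\section{Background on $SU_q(2)$}\label{sec:back}

The facts recalled in this section, up to Lemma \ref{lem:diag}, can be found in \cite[Chapter 4]{KS}; we use the notation of \cite{KRS}. Fix $q\in(0,1)$, and put $Q=(q^{-1}-q)^{-1}$ and $[x]=Q(q^{-x}-q^x)$. The unital $*$-algebra $\A=\mathcal O(SU_q(2))$ is generated by $a$, $b$, $c=-q^{-1}b^*$ and $d=a^*$, subject to
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad=1+qbc,\qquad da=1+q^{-1}bc.
\end{gather*}
The monomials $a^nb^mc^{m'}$ and $b^mc^{m'}d^n$, with $m,m',n\geq0$, form a basis (those with $n=0$ being counted once). We write $\intone\alpha$ for the coefficient of $1$ in $\alpha\in\A$. Equivalently, $\intone\alpha$ is the constant term of $\pi(\alpha)$, where $\pi$ is the homomorphism
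\[
\pi:\A\to\C[u,u^{-1}],\qquad a,b,c,d\mapsto u,0,0,u^{-1}.
\]

A second basis is the Peter--Weyl basis $t^l_{ij}$, where $l\in\frac12\mathbb N_0$ and $i,j\in\{-l,-l+1,\dots,l\}$. Giving $t^l_{ij}$ the bidegree $(i,j)$ makes $\A$ a bigraded algebra. The generators $a,b,c,d$ are the $t^{1/2}_{ij}$ of bidegrees $(-\frac12,-\frac12)$, $(-\frac12,\frac12)$, $(\frac12,-\frac12)$, $(\frac12,\frac12)$. The left action of $U_q(\mathfrak{su}(2))$ and the grading give operators
\begin{align*}
\pk t^l_{ij}&=q^jt^l_{ij}, & \pe t^l_{ij}&=\sqrt{[l+\tfrac12]^2-[j+\tfrac12]^2}\;t^l_{i,j+1},\\
\pH t^l_{ij}&=j\,t^l_{ij}, & \pf t^l_{ij}&=\sqrt{[l+\tfrac12]^2-[j-\tfrac12]^2}\;t^l_{i,j-1}.
\end{align*}
Here $\pk$ is an automorphism, $\pH$ is a derivation, and
\begin{equation}\label{eq:leibniz}
\partial(xy)=\partial(x)\,\pk(y)+\pk^{-1}(x)\,\partial(y)\qquad\text{for }\partial=\pe,\pf.
\end{equation}
On generators, $\pe:a,b,c,d\mapsto b,0,d,0$ and $\pf:a,b,c,d\mapsto0,a,0,c$.

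\subsection{The Haar state}

Let $h$ be the Haar state and $\cH_h$ the completion of $\A$ for the inner product $\langle x,y\rangle=h(x^*y)$. Left multiplication represents $\A$ by bounded operators on $\cH_h$. The $t^l_{ij}$ are orthogonal, with $\|t^l_{ij}\|^2=q^{-2i}/[2l+1]$ independent of $j$. We set $\xi^l_{ij}=t^l_{ij}/\|t^l_{ij}\|$.

\subsection{The modular inequality}

The modular automorphism $\vartheta(t^l_{ij})=q^{-2i-2j}t^l_{ij}$ satisfies $h(xy)=h(\vartheta(y)x)$. It fixes $b$ and $c$, while $\vartheta(a)=q^2a$ and $\vartheta(d)=q^{-2}d$. The operators $\Delta_R$, $\Delta_L=\pk^2$ and $\Delta_F=\Delta_R\Delta_L$ multiply $\xi^l_{ij}$ by $q^{2i}$, $q^{2j}$ and $q^{2i+2j}$ respectively. For $x\in\A$, viewed as a multiplication operator,
\begin{equation}\label{eq:move}
x\,\Delta_L=\Delta_L\,\pk^{-2}(x).
\end{equation}

\begin{lemma}\label{lem:diag}
For every $\alpha\in\A$ there is a constant $C_\alpha$ such that, for all $l,i,j$,
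\[
\Bigl|\langle\xi^l_{ij},\alpha\,\xi^l_{ij}\rangle-\intone\alpha\Bigr|\le C_\alpha\,q^{2i+2j}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi^l_{ij}$. We may assume that $\alpha$ is a basis monomial. The left side vanishes if $\alpha=1$, and also if $\alpha$ has nonzero bidegree. The remaining monomials are $(bc)^m=(-q)^m(c^*c)^m$ with $m\ge1$. Since $c^*c=1-a^*a$, we have $0\le(c^*c)^m\le c^*c$ as operators, so it suffices to treat $\alpha=c^*c$.

The identity $c^*c\,x=\vartheta^{-1}(x)\,c^*c$ holds for the four generators, hence for all $x\in\A$. Therefore
\[
q^{-2i-2j}\langle\xi,c^*c\,\xi\rangle=h(\xi^*\xi\,c^*c)=1-h(\xi^*\xi\,a^*a)=1-q^2h(a\,\xi^*\xi\,a^*)\le1.\qedhere
\]
\end{proof}

\section{Twisted cochains and the volume cycle}\label{sec:hom}

We abbreviate $x\otimes y$ to $x|y$. The $\vartheta^{-1}$-twisted Hochschild boundary is
\[
a_0|\cdots|a_n\mapsto\sum_{i=0}^{n-1}(-1)^ia_0|\cdots|a_ia_{i+1}|\cdots|a_n+(-1)^n\vartheta^{-1}(a_n)a_0|a_1|\cdots|a_{n-1}.
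\]
Cochains are linear functionals on the tensor powers of $\A$, and the coboundary $b_{\vartheta^{-1}}$ is the transpose of this map.

For each permutation $p$ of $123$ define
\[
\beta_p=\pk^{-4}(a_0)\,g_1(a_1)\,g_2(a_2)\,g_3(a_3),\qquad
\varphi_p(a_0,a_1,a_2,a_3)=\epsilon_p\intone\beta_p,
\]
with $\epsilon_p,g_1,g_2,g_3$ as in the following table. The last two columns are used in Lemma \ref{lem:dvol}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc||c|c}
p&\epsilon_p&g_1&g_2&g_3&T_p&\varphi_p(T_p)\\\hline
123&1&\pk^{-4}\pH&\pk^{-3}\pe&\pk^{-1}\pf&d|a|c|b&-\frac12q^{-1}\\
213&-1&\pk^{-3}\pe&\pk^{-2}\pH&\pk^{-1}\pf&d|c|a|b&\frac12q^{-2}\\
231&1&\pk^{-3}\pe&\pk^{-1}\pf&\pH&d|c|b|a&-\frac12q^{-3}\\
132&-q^{-2}&\pk^{-4}\pH&\pk^{-3}\pf&\pk^{-1}\pe&d|a|b|c&\frac12q^{-1}\\
312&q^{-2}&\pk^{-3}\pf&\pk^{-2}\pH&\pk^{-1}\pe&d|b|a|c&-\frac12q^{-2}\\
321&-q^{-2}&\pk^{-3}\pf&\pk^{-1}\pe&\pH&d|b|c|a&\frac12q^{-3}
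\end{array}
\]
These are the cochains of \cite[Lemma 3.2 and Corollary 3.4]{KRS}, where $\varphi_{123}$ is called $\varphi$. With $\kappa=q^{-1}-q$, the chain of Hadfield and Kr\"ahmer is $\dvol=d|X+c|Y$, where
\begin{align*}
X&=a|b|c-a|c|b+q\,c|a|b-q^2\,c|b|a+q^2\,b|c|a-q\,b|a|c,\\
Y&=b|a|d-b|d|a+q\,d|b|a-d|a|b+a|d|b-q^{-1}a|b|d+\kappa\,b|c|b.
\end{align*}
The first assertion below is due to them \cite{HK2}. We include a verification for completeness.

\begin{lemma}\label{lem:dvol}
The chain $\dvol$ is a cycle, and $\varphi_p(\dvol)=1/(2q)$ for every permutation $p$.
\end{lemma}

\begin{proof}
Multiplication annihilates the tensors
\begin{gather*}
\eta_{ab}=a|b-q\,b|a,\qquad\eta_{ac}=a|c-q\,c|a,\qquad\eta_{bd}=b|d-q\,d|b,\\
\eta_{bc}=b|c-c|b,\qquad\eta_{ad}=a|d-d|a+\kappa\,b|c.
\end{gather*}
Grouping terms from the left and from the right gives
\begin{align*}
X&=a|\eta_{bc}-q\,b|\eta_{ac}+q\,c|\eta_{ab}=\eta_{ab}|c-\eta_{ac}|b+q^2\eta_{bc}|a,\\
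Y&=b|(\eta_{ad}-\kappa\eta_{bc})-d|\eta_{ab}-q^{-1}a|\eta_{bd}=\eta_{ad}|b-\eta_{bd}|a-q^{-1}\eta_{ab}|d.
\end{align*}
So the two inner terms of the boundary of $\dvol$ vanish. The two outer terms add up to
\begin{multline*}
2(q\,dc-cd)|\eta_{ab}+(bd-q\,db)|\eta_{ac}+(da-ad-\kappa\,cb)|\eta_{bc}\\
+q^{-2}(ac-q\,ca)|\eta_{bd}+(cb-bc)|\eta_{ad}=0.
\end{multline*}

Since $\intone$ factors through $\pi$, each $\varphi_p$ vanishes on $c|Y$. Among the generators, $\pi\pe$ is nonzero only on $c$, and $\pi\pf$ only on $b$. Thus only one elementary tensor in $d|X$ contributes, namely the tensor $T_p$ in the table. For example,
\[
\varphi_{123}(d|a|c|b)=\intone(q^{-2}d)\,(-\tfrac12q^2a)\,(q^{-3/2}d)\,(q^{1/2}a)=-\tfrac12q^{-1},
\]
and the other entries of the last column are obtained in the same way. In the order of the table, the coefficients of the $T_p$ in $\dvol$ are $-1,q,-q^2,1,-q,q^2$. Each product is $1/(2q)$.
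\end{proof}

\section{A meromorphic function}\label{sec:mero}

Throughout, $n\ge0$ and $r\ge1$ are integers, and $y_r=Qq^{-r}>1$. Implied constants do not depend on $n$ or $r$.

\begin{lemma}\label{lem:series}
Suppose that $\mu_{n,r}\ge1$ and $w_{n,r},C\in\C$ satisfy
\[
\mu_{n,r}^2=\tfrac14n^2+y_r^2+O(1),\qquad w_{n,r}=Cy_r^2+O(n+r).
\]
Then $\sum_{n,r}w_{n,r}\,\mu_{n,r}^{-z}$ converges absolutely for $\re z>3$ and continues meromorphically to $\re z>2$. At $z=3$ it has at most a simple pole, with residue $2C/\ln(q^{-1})$.
\end{lemma}

\begin{proof}
Put $\rho_r(x)=(\frac14x^2+y_r^2)^{1/2}$. For $\re z>1$ the substitution $x=2y_ru$ gives
\begin{equation}\label{eq:int}
\int_0^\infty\rho_r(x)^{-z}\,dx=2I(z)\,y_r^{1-z},\qquad I(z)=\int_0^\infty(1+u^2)^{-z/2}\,du.
\end{equation}
The function $I$ is holomorphic there, and $I(3)=1$.

Let $z$ range over a compact set on which $\re z\ge s>2$. Let $x\in[n,n+1]$ and write $\rho=\rho_r(x)$. Since $\rho_r$ is $\frac12$-Lipschitz, $\mu_{n,r}=\rho+O(1)$. Both numbers are at least $1$, so their ratio is bounded above and below, and
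\[
\mu_{n,r}^{-z}-\rho^{-z}=-z\int_\rho^{\mu_{n,r}}t^{-z-1}\,dt=O(\rho^{-s-1}).
\]
As $y_r\le\rho$ and $n+r=O(\rho)$, it follows that $w_{n,r}\mu_{n,r}^{-z}=Cy_r^2\rho^{-z}+O(\rho^{1-s})$. Integrating over $x$, we obtain
\[
w_{n,r}\,\mu_{n,r}^{-z}-Cy_r^2\int_n^{n+1}\rho_r(x)^{-z}\,dx=O\Bigl(\int_n^{n+1}\rho_r(x)^{1-s}\,dx\Bigr).
\]
The left side is entire in $z$. By \eqref{eq:int}, the integrals on the right sum to $2I(s-1)\sum_ry_r^{2-s}<\infty$. Hence the sum of the left sides converges absolutely and locally uniformly on $\re z>2$, and is holomorphic there.

For $\re z>3$, again by \eqref{eq:int}, the subtracted terms sum absolutely to
\[
2CI(z)\sum_{r\ge1}y_r^{3-z}=\frac{2CI(z)\,Q^{3-z}}{q^{3-z}-1}.
\]
This is meromorphic on $\re z>2$ and has the stated behaviour at $z=3$.
\end{proof}

\section{The Dirac operator}\label{sec:dirac}

Let $\A$ act diagonally on $\cH=\cH_h\oplus\cH_h$. All operators below are defined on $\A\oplus\A$ and preserve it. Write $E_{11},E_{12},E_{21},E_{22}$ for the matrix units, and put
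\[
\Gamma=E_{11}-E_{22},\qquad\hat\Delta_F=\Delta_F\,(q^{-1}E_{11}+qE_{22}).
\]
The operator of \cite[Section 5]{KRS} is $\D=\D_1+\D_2+\D_3$, where
\[
\D_1=\pH\Gamma-\tfrac12,\qquad\D_2=q^{-1/2}\pk\pe\,E_{12},\qquad\D_3=q^{1/2}\pk\pf\,E_{21}.
\]
It is symmetric and preserves the finite-dimensional subspaces of fixed $l$, so it is essentially self-adjoint. The Leibniz rules for $\pH,\pe,\pf$ show that the derivations $\delta_m=[\D_m,\,\cdot\,]$ are given on $x\in\A$ by
\begin{equation}\label{eq:comm}
\begin{gathered}
\delta_1(x)=\pH(x)\,\Gamma,\\
\delta_2(x)=q^{-1/2}(\pk\pe x)\,\Delta_LE_{12},\qquad
\delta_3(x)=q^{1/2}(\pk\pf x)\,\Delta_LE_{21}.
\end{gathered}
\end{equation}

The cutoff $P$, called $P_1P_2$ in \cite{KRS}, is the projection onto the closed span of the vectors $(\xi^l_{ij},0)$ with $\frac12\le j\le l$ and $(0,\xi^l_{ij})$ with $-\frac12\le j\le l-1$. Each of these occurs exactly once in the list
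\[
v^+_{n,r,i}=(\xi^l_{i,(n+1)/2},\,0),\qquad v^-_{n,r,i}=(0,\,\xi^l_{i,(n-1)/2}),
\]
where $n\ge0$, $r\ge1$, $2l+1=n+2r$ and $i\in\{-l,\dots,l\}$.

\begin{lemma}\label{lem:spec}
The vectors $v^\pm=v^\pm_{n,r,i}$ satisfy
\[
\Delta_Lv^\pm=q^{n\pm1}v^\pm,\qquad\hat\Delta_Fv^\pm=q^{2i+n}v^\pm,\qquad(1+\D^2)v^\pm=\mu_{n,r}^2v^\pm,
\]
where $\mu_{n,r}\geq1$ and $\mu_{n,r}^2=\frac14n^2+y_r^2+O(1)$.
\end{lemma}

\begin{proof}
The first two formulas are immediate. The formulas for $\pe$ and $\pf$ give $\D v^\pm=\pm\frac n2v^\pm+\gamma v^\mp$, where $\gamma>0$ and
\[
\gamma^2=q^n\bigl([\tfrac n2+r]^2-[\tfrac n2]^2\bigr)=Q^2\bigl(q^{-2r}+q^{2n+2r}-1-q^{2n}\bigr)=y_r^2+O(1).
\]
Hence $\mu_{n,r}^2=1+\frac14n^2+\gamma^2$.
\end{proof}

\section{The residue cocycle}\label{sec:res}

Let $L_N$ be the projection onto the vectors with $l\le N$, and put $W_{z,N}=PL_N\hat\Delta_F^{-1/2}(1+\D^2)^{-z/4}$. This operator has finite rank and is diagonal in the Peter--Weyl basis. For a linear operator $\omega$ on $\A\oplus\A$, set
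\[
\Upsilon_z(\omega)=\lim_{N\to\infty}\operatorname{Tr}(W_{z,N}\,\omega\,W_{z,N}),\qquad\tau(\omega)=\operatorname{Res}_{z=3}\Upsilon_z(\omega),
\]
whenever the limit exists for large $\re z$ and continues meromorphically to a half-plane containing $3$. This is the functional of \cite[Section 6]{KRS}: there the limit is a supremum for positive $\omega$ and real $z$, and other operators are handled by linearity at each fixed $N$. By Lemma \ref{lem:spec},
\begin{equation}\label{eq:trace}
\operatorname{Tr}(W_{z,N}\,\omega\,W_{z,N})=\sum_{n+2r\le2N+1}w_{n,r}\,\mu_{n,r}^{-z},\qquad
w_{n,r}=\sum_{i=-l}^lq^{-2i-n}\sum_\pm\langle v^\pm_{n,r,i},\omega v^\pm_{n,r,i}\rangle.
\end{equation}

\begin{thm}\label{thm:tau}
Let $\alpha,\beta_+,\beta_-\in\A$, and let
\begin{equation}\label{eq:omega}
\omega=\begin{pmatrix}\alpha+\Delta_L^2\beta_+&*\\ *&-\alpha+\Delta_L^2\beta_-\end{pmatrix},
\end{equation}
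where the off-diagonal entries are arbitrary linear maps $\A\to\A$. Then $\Upsilon_z(\omega)$ exists for $\re z>3$ and continues meromorphically to $\re z>2$, with at most a simple pole at $3$. Moreover, for all $x\in\A$,
\[
\tau(\omega)=R\intone\bigl(q^2\beta_++q^{-2}\beta_-\bigr),\qquad\tau(\omega x)=\tau(\vartheta^{-1}(x)\,\omega).
\]
\end{thm}

\begin{proof}
Put $J=\intone(q^2\beta_++q^{-2}\beta_-)$. Apply Lemma \ref{lem:diag} with $2j=n\pm1$ to $\alpha$ and $\beta_\pm$. The two terms $\pm\intone\alpha$ cancel, and $q^{2n}\le1$, so
\[
\sum_\pm\langle v^\pm_{n,r,i},\omega v^\pm_{n,r,i}\rangle=q^{2n}J+O(q^{2i+n})
\]
uniformly in $n,r,i$. The error is exactly cancelled by the weight $q^{-2i-n}$ in \eqref{eq:trace}. There are $n+2r$ values of $i$, and $\sum_iq^{-2i}=[n+2r]$. Hence
\[
w_{n,r}=J\,q^n[n+2r]+O(n+2r)=JQ^{-1}y_r^2+O(n+r).
\]
Lemma \ref{lem:series} now gives the continuation and the residue $2JQ^{-1}/\ln(q^{-1})=RJ$.

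By \eqref{eq:move}, the operators $\omega x$ and $\vartheta^{-1}(x)\omega$ again have the form \eqref{eq:omega}, with $\beta_\pm$ replaced by $\beta_\pm x$ and by $\pk^{-4}(\vartheta^{-1}(x))\beta_\pm$ respectively. The automorphism $\pk^{-4}\vartheta^{-1}$ fixes $a,d$ and rescales $b,c$. So these two elements have the same image under $\pi$ in the commutative algebra $\C[u,u^{-1}]$, and $\intone$ takes the same value on them.
\end{proof}

\begin{thm}\label{thm:main}
The formula $\phires(a_0,a_1,a_2,a_3)=\tau(a_0[\D,a_1][\D,a_2][\D,a_3])$ defines a $\vartheta^{-1}$-twisted Hochschild $3$-cocycle on $\A$. Each $\varphi_p$ is also a cocycle, and with $R$ as in \eqref{eq:R},
\begin{equation}\label{eq:main}
\phires=q^2R\,(\varphi_{123}+\varphi_{213}+\varphi_{231})+R\,(\varphi_{132}+\varphi_{312}+\varphi_{321}).
\end{equation}
The cohomology class of $\phires$ is nontrivial, and
\[
\langle\phires,\dvol\rangle=\frac32\,R\,(q^{-1}+q)=3!\;\frac{q^{-1}+q}{2}\;\frac{q^{-1}-q}{\ln(q^{-1})}.
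\]
\end{thm}

\begin{proof}
The operator $a_0[\D,a_1][\D,a_2][\D,a_3]$ is the sum of the operators
\[
\omega_p=a_0\,\delta_{p_1}(a_1)\,\delta_{p_2}(a_2)\,\delta_{p_3}(a_3),\qquad p\in\{1,2,3\}^3.
\]
By \eqref{eq:comm}, $\omega_p$ is off-diagonal unless $2$ and $3$ occur equally often in $p$. Also $\omega_{111}$ has the form $\alpha\Gamma$ with $\alpha\in\A$. In these cases Theorem \ref{thm:tau} gives $\tau(\omega_p)=0$.

In the remaining cases $p$ is a permutation, and the scalars $q^{\pm1/2}$ in \eqref{eq:comm} cancel. The product of $\Gamma,E_{12},E_{21}$ in the order $p$ is $\sgn(p)E_{11}$ if $2$ precedes $3$, and $\sgn(p)E_{22}$ otherwise. Move both factors $\Delta_L$ to the far left using \eqref{eq:move}. Each algebra element then receives one $\pk^{-2}$ for every $\Delta_L$ on its right, which produces exactly the element $\beta_p$ of Section \ref{sec:hom}. Thus
\begin{align*}
\omega_p&=\sgn(p)\,\Delta_L^2\beta_pE_{11},&\tau(\omega_p)&=q^2R\,\varphi_p(a_0,\dots,a_3)&&\text{for }p=123,\,213,\,231,\\
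\omega_p&=\sgn(p)\,\Delta_L^2\beta_pE_{22},&\tau(\omega_p)&=R\,\varphi_p(a_0,\dots,a_3)&&\text{for }p=132,\,312,\,321,
\end{align*}
by Theorem \ref{thm:tau}. This shows that $\phires$ is defined and proves \eqref{eq:main}.

Since the $\delta_m$ are derivations, the coboundary of the cochain $(a_0,\dots,a_3)\mapsto\tau(\omega_p)$, evaluated at $(a_0,\dots,a_4)$, telescopes to
\[
\tau(\vartheta^{-1}(a_4)\,\omega_p)-\tau(\omega_p\,a_4).
\]
This is zero by Theorem \ref{thm:tau}. So each $\varphi_p$ is a cocycle, and so is $\phires$.

Finally, \eqref{eq:main} and Lemma \ref{lem:dvol} give $\langle\phires,\dvol\rangle=3R(q^2+1)/(2q)\ne0$. A coboundary vanishes on the cycle $\dvol$, so the class of $\phires$ is nontrivial.
\end{proof}

The third $\vartheta^{-1}$-twisted Hochschild homology group of $\A$ is one-dimensional, with generator $[\dvol]$ \cite[Section 2.2]{HK2}. A class in the dual cohomology group is therefore determined by its value on $\dvol$, and we obtain the following.

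\begin{corl}
All the $\varphi_p$ represent the fundamental class $[\varphi]$, and $[\phires]=3(1+q^2)R\,[\varphi]$.
\end{corl}

\begin{rem}\label{rem:constants}
The first discrepancy with \cite{KRS} is a matter of parity. On the range of $P$ the integer $2l-n=2r-1$ is odd. The proof of \cite[Theorem 6.3]{KRS} evaluates the trace by \cite[Lemma 4.3]{KRS}, in which $2l-n$ runs over all positive integers, and this doubles the residue. As a check, our $R$ tends to $4$ as $q\to1$. At $q=1$ the series \eqref{eq:trace} for $\omega=E_{11}$ is
\[
\sum_{m\ge2}m\lfloor m/2\rfloor\,(1+m^2/4)^{-z/2},\qquad m=2l+1,
\]
whose residue at $3$ is indeed $4$.

The second discrepancy is in the evaluation on $\dvol$. The printed pairing $3R(q^{-1}+q)$ would require $\varphi_p(\dvol)=1/q$, while \cite[Section 3]{KRS} states $\varphi(\dvol)=1$. The value is $1/(2q)$ by Lemma \ref{lem:dvol}, the factor $\frac12$ coming from $\pH(a)=-\frac12a$. The cocycle of \cite{HK2}, which does take the value $1$, is built from differently normalised derivations.
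\end{rem}

\end{document}
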